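\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}

\title{Optimal Geodesic Separators for Planar Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
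Kisfaludi-Bak, Masa\v{r}\'ikov\'a, van Leeuwen, Walczak and W\k{e}grzycki proved that a connected planar $\delta$-hyperbolic graph on $n$ vertices is separated either by a geodesic path of length $\Oh(\delta^2\log n)$ with constant balance, or by a geodesic cycle with balance $2^{-\Oh(\delta)}/\log n$. Their algorithm takes $\Oh(\delta^2 n\log^4 n)$ time. They asked whether the balance of the cycle can be made constant.

We give the optimal form of this theorem. For every fixed $\eps>0$ we find, in $\Oh(n)$ time, either a geodesic path of length $\Oh(\delta\log n)$ and balance $1/3-\eps$, or a geodesic cycle of length $\Oh(\delta)$ and balance $2^{-\Oh(\delta)}$. The running time does not depend on $\delta$.

We also prove matching lower bounds. The path cannot be asymptotically shorter, its balance cannot reach $1/3$, and there are graphs in which every geodesic path and every geodesic cycle has balance $2^{-\Omega(\delta)}$. So the answer to the question is positive for each fixed $\delta$, and negative if the constant must be independent of $\delta$.
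\end{abstract}

\section{Introduction}

Treewidth measures how far a graph is from a tree in terms of its cuts. Gromov's hyperbolicity~\cite{Gromov} does the same in terms of distances. A connected graph with shortest-path metric $d$ is \emph{$\delta$-hyperbolic} if, for any vertices $u,v,w,z$, each of the sums
\[
d(u,v)+d(w,z),\qquad d(u,w)+d(v,z),\qquad d(u,z)+d(v,w)
\]
exceeds the larger of the other two by at most $2\delta$. Trees and cliques are $0$-hyperbolic, and regular tilings of the hyperbolic plane have bounded hyperbolicity. Long cycles and large square grids do not.

In planar graphs, small hyperbolicity forces small cuts. Results of Chepoi et al.~\cite{CDEHV} and of Dieng and Gavoille~\cite{DG} together show that an $n$-vertex planar $\delta$-hyperbolic graph has treewidth $\Oh(\delta\log n)$. MacManus and Miraftab~\cite{MM} recently extended this bound to $n$-vertex subgraphs of such graphs. These results do not control the shape of the separator. The shape matters in recursive algorithms, since deleting vertices can destroy hyperbolicity.

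A connected subgraph $X$ of $G$ is \emph{geodesic} if distances in $X$ agree with those in $G$. In that case $X$ together with any collection of components of $G-X$ induces a geodesic subgraph, which is therefore $\delta$-hyperbolic~\cite[Section~4.1]{KMLWW}. The \emph{balance} $\bal(X)$ is the largest $\alpha\le1$ such that every component of $G-X$ has at most $(1-\alpha)n$ vertices.

Every connected planar graph has a separator of constant balance made of two geodesic paths~\cite{LT,Thorup}, but their union is usually not geodesic. Kisfaludi-Bak, Masa\v{r}\'ikov\'a, van Leeuwen, Walczak and W\k{e}grzycki~\cite[Theorem~1.1]{KMLWW} showed that in a planar hyperbolic graph one geodesic path or one geodesic cycle suffices. Their bounds are listed in Table~\ref{tab:compare} and are, to our knowledge, the best previously known. They pointed out that their path might be too long by a factor of $\delta$. They also asked whether a geodesic cycle of constant balance can be obtained in near-linear time~\cite[Section~8]{KMLWW}.

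\subsection{Main Contribution: An Optimal Separator Theorem}

Throughout, $\delta\ge1$ is an integer, which loses nothing by rounding up. Logarithms have base~$2$.

\begin{theorem}[Optimal geodesic separator]\label{thm:main}
Fix $\eps>0$. Given $\delta$ and a connected planar $\delta$-hyperbolic graph on $n$ vertices, one can compute in $\Oh(n)$ time either
\begin{enumerate}[label=(\roman*)]
\item a geodesic path of length at most $2\delta\log n+\Oh(\delta)$ and balance at least $1/3-\eps$, or
\item a geodesic cycle of length at most $4\delta+7$ and balance at least $2^{-\Oh(\delta)}$.
\end{enumerate}
The hidden constants depend only on $\eps$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & \cite{KMLWW} & Theorem~\ref{thm:main} & Limit (Theorem~\ref{thm:lower})\\
\midrule
Balance of the cycle & $2^{-\Oh(\delta)}/\log n$ & $2^{-\Oh(\delta)}$ & $2^{-\Omega(\delta)}$\\
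Length of the path & $\Oh(\delta^2\log n)$ & $\Oh(\delta\log n)$ & $\Omega(\delta\log n)$\\
Balance of the path & $1/140$ & $1/3-\eps$ & less than $1/3$\\
Running time & $\Oh(\delta^2n\log^4n)$ & $\Oh(n)$ & \\
\bottomrule
\end{tabular}
\caption{Bounds for geodesic separators. It is remarked in~\cite{KMLWW} that $1/140$ can be raised to $1/21-\eps$, and to $1/3-\eps$ for $2$-connected graphs.}
\label{tab:compare}
\end{table}

The exponential loss comes entirely from the last step of the proof, which makes a short closed walk geodesic. Omitting or changing that step gives an absolute constant for the balance.

\begin{corollary}\label{cor:const}
Every connected planar $\delta$-hyperbolic graph on $n$ vertices has
\begin{enumerate}[label=(\roman*)]
\item a separator of balance at least $1/15$ that is either a geodesic path of length $\Oh(\delta\log n)$ or a connected subgraph on $\Oh(\delta)$ vertices, and
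\item a geodesic subgraph of balance at least $1/15$ on $\Oh(\delta\log n)+2^{\Oh(\delta)}$ vertices.
\end{enumerate}
\end{corollary}

\subsection{Matching Lower Bounds}

\begin{theorem}\label{thm:lower}
There are absolute constants $\delta_1$ and $c>0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $\delta\ge2$ and $n\ge3\cdot2^\delta$ there is a connected planar $\delta$-hyperbolic graph on $n$ vertices in which every geodesic subgraph $X$ satisfies $\bal(X)\le\delta\,2^{-\delta}|V(X)|$. All its geodesic paths and cycles have balance at most $5\delta^22^{-\delta}$.
\item For every fixed $\delta\ge\delta_1$ there are arbitrarily large connected planar $\delta$-hyperbolic graphs in which every connected subgraph on at most $c\,\delta\log n$ vertices has balance $o(1)$. In particular, so does every geodesic cycle.
\item There are arbitrarily large connected planar $\delta_1$-hyperbolic graphs in which every geodesic path has balance less than $1/3$ and every geodesic cycle has balance $\Oh(1/\log n)$.
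\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and part~(a) settle the question of~\cite{KMLWW}: the balance that can be guaranteed is $2^{-\Theta(\delta)}$. Parts~(a) and~(b) also show that both terms in Corollary~\ref{cor:const}(ii) are needed. A lower bound of $\Omega(\delta\log n)$ on the length is already indicated in~\cite[Section~2.1]{KMLWW}. We prove~(b) because it follows quickly from the construction for~(c). The length $\Oh(\delta)$ of the cycle is optimal by the cylinder example given there.

\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structures} develops the tools, which Section~\ref{sec:separator} combines to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:const}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} lists open problems.

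\section{Overview of Main Ideas and Techniques}\label{sec:overview}

\subsection{Ideas for the Separator Theorem}

The proof in~\cite{KMLWW} fills long faces with short cycles and applies an isoperimetric inequality. We instead start from a Lipton--Tarjan separator, that is, two shortest paths from a root $p$ to vertices $x,y$ on a common face. We would like to replace them by one shortest $x$--$y$ path. There are two obstacles. The path may be too long, and the thin triangle $pxy$ may enclose most of the graph.

We handle both using \emph{shadows}. The shadow of $x$ at depth $h$ consists of the vertices whose Gromov product with $x$, seen from $p$, is at least $h$. A shadow and its complement are both connected. We choose $p$ so that no shadow at depth $6\delta$ contains much more than two thirds of the vertices. Among constantly many further depths, one has a boundary \emph{slab} with few vertices.

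If the shadow beyond this slab contains about a third of the vertices or more, we cut along the slab. If some face reaches both sides of the slab, the cut is a geodesic path. Otherwise it is a closed walk of length $\Oh(\delta)$.

If the shadow is smaller, we slide $x$ along its face into the slab. One of the two directions preserves the balance. The new endpoint can be chosen within distance $\Oh(\delta\log n)$ of $p$, and its own shadow at a slightly larger depth lies inside the slab. We then do the same for $y$. Now two legs of the triangle $pxy$ enclose few vertices, and the rest of it is a closed walk of length $\Oh(\delta)$. Either this walk is balanced or the shortest $x$--$y$ path is.

All of this takes a constant number of breadth-first searches. Finally, a short balanced walk is turned into a geodesic cycle by the halving argument of~\cite[Section~4.3]{KMLWW}, which we implement in linear time.

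\subsection{Ideas for the Lower Bounds}

For Theorem~\ref{thm:lower}(a) we close up a disc in the binary tiling, the tiling used in~\cite[Section~7]{KMLWW}, by joining its whole boundary to one new vertex. This gives a sphere with $2^{\Theta(\delta)}$ vertices and diameter at most $2\delta$. A geodesic subgraph that avoids the new vertex cuts off very little. One that contains it must also contain nearly everything it cuts off. This is a discrete relative of the known Riemannian spheres without isometrically embedded circles~\cite{Ho}.

For part~(c) we place the vertices along three rays in a hyperbolic disc, and make crossing a ray costly enough that a geodesic path can cut off only one of them.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise. In Sections~\ref{sec:prelim}--\ref{sec:separator}, $G$ is a connected planar $\delta$-hyperbolic graph on $n\ge3$ vertices. We fix an embedding in the sphere, which can be computed in linear time. For a tree $T$, the path between $u$ and $v$ is denoted by $T[u,v]$.

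\paragraph{Hyperbolicity.}
The \emph{Gromov product} is $(u,v)_p=\frac12\bigl(d(p,u)+d(p,v)-d(u,v)\bigr)$. It lies between $0$ and $\min\{d(p,u),d(p,v)\}$, and $(u,v)_p+(p,v)_u=d(p,u)$. Being $\delta$-hyperbolic is equivalent to
\begin{equation}\label{eq:gromov}
(u,w)_p\ge\min\{(u,v)_p,(v,w)_p\}-\delta\qquad\text{for all }p,u,v,w.
\end{equation}
The following facts are standard~\cite{Gromov,BH}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[label=(\roman*)]
\item For vertices $z_0,\dots,z_m$ with $m\ge1$ we have $(z_0,z_m)_p\ge\min_i(z_i,z_{i+1})_p-\delta\lceil\log m\rceil$.
\item Let $u',v'$ lie on shortest paths from $p$ to $u$ and to $v$, with $d(p,u')=d(p,v')\le(u,v)_p$. Then $d(u',v')\le4\delta$.
\item A geodesic cycle has length at most $4\delta+7$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), halve the sequence and use~\eqref{eq:gromov} inductively. For~(ii), applying~\eqref{eq:gromov} twice along $u',u,v,v'$ gives $(u',v')_p\ge d(p,u')-2\delta$. For~(iii), let the length be $L$ and put $q=\lfloor L/4\rfloor$. The vertices at positions $0,q,2q,3q$ give the sums $4q$, $2q$ and at most $2q+3$. Hence $q\le\delta+1$.
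\end{proof}

\paragraph{The two sides of a closed walk.}
A \emph{corner} of a face $f$ is an occurrence of a vertex on its boundary walk. We use the same letter for a corner and its vertex. Form the plane multigraph $G^+$ by placing a vertex $v_f$ in each face $f$ and joining it to each corner of $f$ by an edge, called a \emph{spoke}. The faces of $G^+$ are triangles, each consisting of an edge of $G$ and two spokes. Assign every vertex of $G$ to one incident triangle. Each triangle receives at most two vertices.

We add edge sets modulo~$2$. In such sums a walk stands for the set of edges that it traverses an odd number of times. An edge set $Z$ of $G^+$ is \emph{even} if all its degrees are even, as is the case for a closed walk. The triangles then have a $2$-colouring, unique up to exchanging colours, in which the colour changes exactly across the edges of $Z$. Through the assignment, this partitions $V(G)$ into two \emph{classes} $V_0,V_1$. Define
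\[
\norm Z=\min\{|V_0|,|V_1|\}/n.
\]
This number can be computed in $\Oh(n)$ time. We say that $Z$ \emph{splits} two vertices if they lie in different classes.

\begin{lemma}\label{lem:norm}
Let $Z,Z'$ be even.
\begin{enumerate}[label=(\roman*)]
\item $Z+Z'$ splits two vertices if and only if exactly one of $Z,Z'$ does. Moreover, $\norm{Z+Z'}\le\norm Z+\norm{Z'}$.
\item A connected subgraph of $G$ with no vertex on $Z$ lies in one class. Hence $\bal(X)\ge\norm Z$ whenever $X$ contains all vertices of $G$ that lie on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Colourings add modulo~$2$. In particular, the symmetric difference of the smaller classes of $Z$ and $Z'$ is a class of $Z+Z'$. This gives~(i). For~(ii), all triangles at a vertex outside $Z$ have the same colour, and adjacent vertices share a triangle.
\end{proof}

Let $T$ be a spanning tree of $G$ rooted at $p$. For corners $x,y$ of the same face, the \emph{noose} $N(x,y)$ is the sum of $T[p,x]$, $T[p,y]$ and the spokes at $x$ and $y$. The next lemma is the fundamental cycle separator of Lipton and Tarjan~\cite{LT}.

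\begin{lemma}\label{lem:LT}
In $\Oh(n)$ time one can find corners $x,y$ of one face with $\norm{N(x,y)}\ge1/3-3/n$.
\end{lemma}
\begin{proof}
Extend $T$ to a spanning tree $T^+$ of $G^+$ by one spoke per face. The duals of the remaining edges form a tree of maximum degree~$3$ on the triangles. Its nodes have weight at most~$2$, and the total weight is $n$. The heaviest branch at a centroid has weight between $(n-2)/3$ and $n/2$. So the fundamental cycle $C$ of the corresponding edge $e$ has $\norm C\ge(n-2)/(3n)$. If $e$ is a spoke, then $C$ is a noose. Otherwise, adding a triangle that contains $e$ gives a noose and loses at most $2/n$.
\end{proof}

\section{Structures in Planar \texorpdfstring{$\delta$}{delta}-Hyperbolic Graphs}\label{sec:structures}

\subsection{Shadows}

Fix vertices $p$ and $x$, and write $\ph(v)=(v,x)_p$. The \emph{shadow} of $x$ at depth $h$ is
\[
S_h(x)=\{v\in V(G):\ph(v)\ge h\}.
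\]
Note that $|\ph(u)-\ph(v)|\le d(u,v)$, and that $\ph(v)=d(p,v)$ on every shortest $p$--$x$ path.

\begin{lemma}\label{lem:shadow}
\begin{enumerate}[label=(\roman*)]
\item Each of the sets $\{\ph\ge h\}$, $\{\ph\le h\}$ and $\{\ph<h\}$ is empty or connected.
\item If $z$ lies on a shortest $u$--$v$ path, then
$\min\{\ph(u),\ph(v)\}-\delta\le\ph(z)\le\max\{\ph(u),\ph(v)\}+\delta$.
\item If $Z$ is even and all vertices of $G$ on $Z$ lie in $S_h(x)$, then $\norm Z\le|S_h(x)|/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A step towards $x$ does not decrease $\ph$, and a step towards $p$ does not increase it. This proves~(i).

For~(ii), the four-point condition gives, possibly after exchanging $u$ and $v$,
\[
d(z,x)+d(u,v)\le d(z,u)+d(v,x)+2\delta.
\]
Equivalently, $d(z,x)\le d(v,x)-d(z,v)+2\delta$. Since $d(p,z)\ge d(p,v)-d(z,v)$, we obtain $\ph(z)\ge\ph(v)-\delta$. Exchanging $p$ and $x$ replaces $\ph$ by $d(p,x)-\ph$ and gives the upper bound.

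For~(iii), the complement of $S_h(x)$ lies in one class by~(i) and Lemma~\ref{lem:norm}(ii).
\end{proof}

The next lemma is the only source of the factor $\log n$.

\begin{lemma}\label{lem:exit}
Let a walk with at most $6n$ edges lead from $\{\ph\le t-\delta\}$ to $\{\ph\ge t+\delta\}$. Then it contains a vertex $z$ with $|\ph(z)-t|<2\delta$ and $d(p,z)\le t+\delta\log n+5\delta$.
\end{lemma}
\begin{proof}
Take a minimal subwalk $z_0,\dots,z_m$ between the two sets. All its vertices satisfy $|\ph-t|<\delta+1\le2\delta$. By~\eqref{eq:gromov},
\[
t-\delta\ge\ph(z_0)\ge\min\{(z_0,z_m)_p,\ph(z_m)\}-\delta.
\]
As $\ph(z_m)>t$, this forces $(z_0,z_m)_p\le t$. By Lemma~\ref{lem:standard}(i), some $i$ satisfies
\[
d(p,z_i)-1\le(z_i,z_{i+1})_p\le t+\delta\lceil\log 6n\rceil\le t+\delta\log n+4\delta.\qedhere
\]
\end{proof}

Every facial walk has at most $2|E(G)|\le6n$ edges, so the lemma applies to its subwalks.

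\begin{lemma}\label{lem:trim}
Let $T$ be a breadth-first search tree rooted at $p$, let $h\ge0$ be an integer, and let $y,z\in S_h(x)$. In $\Oh(n)$ time one can find a closed walk $W$ in $G$ of length at most $4h$ such that all edges of $T[p,y]+T[p,z]+W$ have both ends in $S_{h-2\delta}(x)$.
\end{lemma}
\begin{proof}
Since $d(p,y)\ge\ph(y)\ge h$, the vertex $y$ has an ancestor $y'$ at depth $h$. Define $z'$ likewise. For $u$ on $T[y',y]$ we have $(u,y)_p=d(p,u)\ge h$, so $\ph(u)\ge h-\delta$ by~\eqref{eq:gromov}. The same holds on $T[z',z]$. A shortest $y'$--$z'$ path $R$ has length at most $2h$, and it lies in $S_{h-2\delta}(x)$ by Lemma~\ref{lem:shadow}(ii). Let $W$ consist of $T[p,y']$, $R$ and $T[z',p]$.
\end{proof}

\subsection{Cutting Along a Slab}

\begin{lemma}\label{lem:wall}
Let $t$ be an integer with $5\delta\le t\le d(p,x)-5\delta$. Put
\[
A=\{\ph\le t-5\delta\},\qquad B=\{\ph\ge t+5\delta\},\qquad \alpha=\min\{|A|,|B|\}/n.
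\]
In $\Oh(n)$ time one can find either a geodesic path of length at most $2t+2\delta\log n+10\delta$ and balance at least $\alpha$, or a closed walk $W$ in $G$ of length at most $24\delta$ with $\norm W\ge\alpha$.
\end{lemma}
\begin{proof}
Let $A_0=\{\ph\le t-3\delta\}\supseteq A$ and $B_0=\{\ph\ge t+3\delta\}\supseteq B$. All four sets are connected, and $p\in A$ and $x\in B$.

\smallskip\noindent\textbf{Case 1: some face $f$ has corners $a\in A_0$ and $b\in B_0$.}
Apply Lemma~\ref{lem:exit} to the two arcs of the boundary of $f$ between $a$ and $b$. This gives corners $z,z'$ such that $a,z,b,z'$ occur in this cyclic order. Let $Q$ be a shortest $z$--$z'$ path. Its length is at most $d(p,z)+d(p,z')$, which is within the claimed bound. By Lemma~\ref{lem:shadow}(ii), $|\ph-t|<3\delta$ on $Q$.

Let $Z$ consist of $Q$ and the spokes at $z$ and $z'$. Around $v_f$ the colour changes exactly at these two spokes. Since $a$ and $b$ are not on $Z$, it follows that $Z$ splits them. By Lemma~\ref{lem:norm}(ii), $A_0$ and $B_0$ lie in different classes, and $\bal(Q)\ge\norm Z\ge\alpha$.

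\smallskip\noindent\textbf{Case 2: no face of $G$ is incident with both $A_0$ and $B_0$.}
Let $Z$ be the sum of the boundaries of the faces of $G$ incident with $A_0$. Then $Z$ splits $p$ and $x$. Each edge of $Z$ lies between a face that is incident with $A_0$ and a face that is not. Hence its ends lie neither in $A_0$ nor in $B_0$.

Let $P$ be a shortest $p$--$x$ path, and let $q$ be its vertex with $\ph(q)=t$. Take a breadth-first search tree $T_q$ rooted at $q$. For $uv\in Z$, let $W_{uv}$ be the closed walk formed by $T_q[q,u]$, $uv$ and $T_q[v,q]$. By Lemma~\ref{lem:shadow}(ii), $|\ph-t|<4\delta$ on $W_{uv}$. Since $Z$ is even, $Z=\sum_{uv\in Z}W_{uv}$. So some $W_{uv}$ splits $p$ and $x$.

If $d(q,u)\le10\delta$ or $d(q,v)\le10\delta$, put $W=W_{uv}$. This walk has length at most $20\delta+2$.

Otherwise $(u,v)_q\ge10\delta$. Let $u',v'$ be the ancestors of $u,v$ at depth $10\delta$, and let $R$ be a shortest $u'$--$v'$ path. It has length at most $4\delta$ by Lemma~\ref{lem:standard}(ii), and $|\ph-t|<5\delta$ on $R$. Let $W$ consist of $T_q[q,u']$, $R$ and $T_q[v',q]$. Every vertex $w$ on $W_{uv}+W$ satisfies $d(q,w)\ge8\delta$ and $|\ph(w)-t|<5\delta$. On $P$, however, $d(q,w)=|\ph(w)-t|$. Thus $W_{uv}+W$ avoids $P$ and does not split $p$ and $x$. Consequently $W$ does.

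In both situations $W$ has length at most $24\delta$, avoids $A\cup B$, and splits $p$ and $x$. Therefore $\norm W\ge\alpha$.

\smallskip
To find $uv$ in linear time, fix a path in the dual of $G^+$ from the triangle of $p$ to the triangle of $x$, and mark the edges it crosses. An even set splits $p$ and $x$ exactly when it contains an odd number of marked edges. For all walks $W_{uv}$ together, these parities are obtained by prefix sums along $T_q$. The remaining steps are scans and a constant number of breadth-first searches.
\end{proof}

\subsection{Geodesic Cycle Separators}

We use the following theorem of Eisenstat and Klein. See also the summary in~\cite[Section~4.1]{BF}.

\begin{theorem}[\cite{EK}]\label{thm:EK}
Let $v_1,\dots,v_r$ be the vertices of a face of a connected, unweighted, undirected plane graph, in cyclic order. In linear time one can compute a shortest-path tree rooted at $v_1$, and a sequence of changes of parent pointers that turns it successively into shortest-path trees rooted at $v_2,\dots,v_r$.
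\end{theorem}

We combine it with the familiar device of storing distances between the boundary vertices of pieces~\cite{FR}.

\begin{lemma}\label{lem:oracle}
Let $H$ be a plane graph on at most $n$ vertices, all within distance $D=\Oh(\log^2n)$ of a given vertex $r$. After $\Oh(n)$ preprocessing time, a shortest path between any two vertices of $H$ can be found in $n^{3/4}\polylog(n)$ time.
\end{lemma}
\begin{proof}
Assume that $H$ has more than $n^{3/4}$ vertices, since otherwise breadth-first search suffices. As in Lemma~\ref{lem:LT}, extend a breadth-first search tree rooted at $r$ to a spanning tree $T^+$ of $H^+$. The complementary dual tree has maximum degree~$3$. So we can greedily delete $\Oh(n^{1/4})$ of its edges to leave parts of at most $n^{3/4}$ triangles each. Let $K$ consist of the corresponding primal edges and the paths of $T^+$ from their ends to $r$. Then $K$ is connected, it has $b=\Oh(n^{1/4}D)$ edges, and its faces correspond to the parts.

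For each face of $K$, form a \emph{piece} from the edges of $H$ drawn in its interior. Each corner of the face becomes a separate vertex of the piece, called a \emph{terminal}. Join consecutive terminals by new paths of length $2D+2$. This makes the piece connected, puts its terminals on one face, and does not affect distances up to $2D$. Each piece has size $\Oh(n^{3/4})$. Together the pieces have size $\Oh(n)$ and contain $2b$ terminals.

Apply Theorem~\ref{thm:EK} to each piece. Whenever the root is a terminal, follow at most $2D$ parent pointers from every other terminal of the piece. In total time $\Oh(n+b^2D)=\Oh(n)$ this gives all distances up to $2D$ between terminals within pieces. Let $J$ be the weighted graph on $V(K)$ that contains the edges of $H$ lying in $K$, and one edge for each of these distances. It has $\Oh(b^2)$ edges.

For a query $u,v$, add to $J$ the edges of $H$ in the pieces that contain $u$ and $v$. No piece is needed for a query vertex on $K$. A shortest path of $H$ has length at most $2D$, and it breaks at the vertices of $K$ into edges of $K$ and paths within pieces. Conversely, every edge of $J$ represents a walk in $H$. Hence Dijkstra's algorithm finds the correct distance. We expand each of the at most $2D$ edges of its path by a breadth-first search in one piece.
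\end{proof}

\begin{lemma}\label{lem:shorten}
Let $W$ be a closed walk in $G$ of length at most $\ell$ with $\norm W>0$. In $\Oh(n)$ time one can find a geodesic cycle of balance at least $4^{-\ell}\norm W$.
\end{lemma}
\begin{proof}
Suppose that a cycle $C$ is not geodesic. Choose $u,v\in V(C)$ with $d(u,v)<d_C(u,v)$ and $d(u,v)$ minimum. By minimality, a shortest $u$--$v$ path meets $C$ only in its ends. With the two arcs of $C$ it forms cycles $C_1,C_2$, both shorter than $C$, such that $C=C_1+C_2$.

In particular, a shortest cycle through a given edge is geodesic, because that edge lies on $C_1$ or $C_2$. Since $\norm W>0$, the graph has a cycle, so we can find a geodesic cycle in linear time. Its balance is at least $3/n$, which suffices if $\ell>\log n$.

Now let $\ell\le\log n$. Decompose the even set of $W$ into at most $\ell$ cycles. One of them, $C$, satisfies $\norm C\ge\norm W/\ell$. While $C$ is not geodesic, replace it by whichever of $C_1,C_2$ has the larger norm. By Lemma~\ref{lem:norm}(i), each of the fewer than $\ell$ rounds loses a factor of at most~$2$. The final cycle has balance at least $2^{-\ell}\norm W/\ell\ge4^{-\ell}\norm W$.

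For the running time, let $r$ be a vertex of the first cycle. All later cycles, and all shortest paths between their vertices, lie within distance $2\ell^2$ of $r$. Apply Lemma~\ref{lem:oracle} to this ball. All rounds together make $\Oh(\ell^3)$ queries, which take $o(n)$ time.

Norms of cycles are evaluated by the method of Park and Phillips~\cite{PP}. Root a spanning tree of the dual of $G^+$. Label each edge that it crosses by the number of vertices assigned to the subtree below, with a sign given by the direction of traversal. Label all other edges by zero. The sum of the labels along a cycle is, up to sign, the size of one of its classes. So after $\Oh(n)$ preprocessing time, each evaluation takes $\Oh(\ell)$ time.
\end{proof}

\section{Separator for Planar Hyperbolic Graphs}\label{sec:separator}

Fix an integer $k\ge12$, which we treat as a constant, and set
\[
\eta=1/k,\qquad \beta=1/3-\eta,\qquad M=10(k+2)\delta.
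\]
Most of this section proves the following statement.

\begin{proposition}\label{prop:dichotomy}
If $n\ge3k$, then in $\Oh(n)$ time one can reach one of two outcomes.
\begin{description}
\item[Outcome 1:] a geodesic path of length at most $2M+2\delta\log n$ and balance at least $1/3-4\eta$.
\item[Outcome 2:] a closed walk $W$ in $G$ of length at most $5M$ with $\norm W\ge\eta$.
\end{description}
\end{proposition}

Since $n\ge3k$, Lemma~\ref{lem:LT} provides a noose of norm at least $\beta$ for any spanning tree.

\subsection{Choosing the Root}

We first need a coarse centroid. Vertices of this kind underlie the core theorem of Chepoi, Dragan and Vax\`es~\cite{CDV}. Here planarity lets us find one in linear time.

\begin{lemma}\label{lem:center}
In $\Oh(n)$ time one can find a vertex $p$ such that, with $p$ as the base point, $|S_{6\delta}(x)|\le(1-\beta)n$ for every vertex $x$.
\end{lemma}
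\begin{proof}
Call a vertex set \emph{heavy} if it has more than $(1-\beta)n$ elements. Any two heavy sets intersect. Apply Lemma~\ref{lem:LT} to a breadth-first search tree with an arbitrary root $r$. We obtain shortest paths $P_1,P_2$ from $r$ to vertices $x_1,x_2$ such that every connected heavy set meets $P_1\cup P_2$.

Let $m_i$ be the largest integer for which $U_i=\{v:(v,x_i)_r\ge m_i\}$ is heavy. We may assume that $m:=m_1\ge m_2$. Let $p$ be the vertex of $P_1$ at distance $m$ from $r$. It can be found by three breadth-first searches and bucket sorting. For $v\in U_1$, inequality~\eqref{eq:gromov} gives $(v,p)_r\ge m-\delta$, that is, $(v,r)_p\le\delta$.

Suppose that some shadow $S=S_{6\delta}(x)$ with base point $p$ is heavy. By~\eqref{eq:gromov}, $(v,v')_p\ge5\delta$ for all $v,v'\in S$. Choose $v_0\in S\cap U_1$. Every $v\in S$ satisfies
\[
\delta\ge(v_0,r)_p\ge\min\{(v_0,v)_p,(v,r)_p\}-\delta,
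\]
and so $(v,r)_p\le2\delta$. Since $S$ is connected and heavy, it contains a vertex $u$ of some $P_i$. The product with $v$, based at $r$, does not decrease as we move along $P_i$ from $u$ to $x_i$. Thus for all $v\in S$,
\[
(v,x_i)_r\ge(v,u)_r=(v,u)_p+m-(v,r)_p-(u,r)_p\ge m+\delta.
\]
This gives $m_i\ge m+1$, a contradiction.
\end{proof}

From now on, all shadows have this base point $p$, and all nooses refer to a breadth-first search tree $T$ rooted at $p$.

\subsection{Moving the Ends of the Noose}

Call a vertex $x$, or a corner at $x$, \emph{tame} if
\[
d(p,x)\le M+\delta\log n\qquad\text{and}\qquad|S_M(x)|\le\eta n.
\]

\begin{lemma}\label{lem:move}
Let $x,y$ be corners of a face $f$ with $\norm{N(x,y)}\ge\beta$. In $\Oh(n)$ time one can either reach Outcome~1 or~2, or find a tame corner $x^*$ of $f$ with $\norm{N(x^*,y)}\ge\beta$.
\end{lemma}
\begin{proof}
If $d(p,x)<M$, then $S_M(x)$ is empty and we take $x^*=x$. Assume that $d(p,x)\ge M$, and let $\ph(v)=(v,x)_p$. The $k$ slabs $\{|\ph-t|<5\delta\}$ with $t\in\{20\delta,30\delta,\dots,10(k+1)\delta\}$ are disjoint. Choose $t$ so that its slab has at most $\eta n$ vertices. Note that $t\le M-10\delta$.

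Let $A$ and $B$ be as in Lemma~\ref{lem:wall}. The set $A$ contains the complement of $S_{6\delta}(x)$, so $|A|\ge\beta n$. If $|B|\ge(\beta-2\eta)n$, then Lemma~\ref{lem:wall} gives one of the outcomes, because $\beta-2\eta=1/3-3\eta\ge\eta$. We may therefore assume that
\[
|S_{t-4\delta}(x)|\le|B|+\eta n<(\beta-\eta)n.
\]

Consider two corners $z,z'$ of $f$ in $S_{t-2\delta}(x)$. Lemma~\ref{lem:trim} gives a closed walk $W$ of length at most $4M$ such that all vertices of $G$ on $N(z,z')+W$ lie in $S_{t-4\delta}(x)$. By Lemma~\ref{lem:shadow}(iii), $\norm{N(z,z')}<\beta-\eta+\norm W$. So either $W$ gives Outcome~2, or
\begin{equation}\label{eq:small}
\norm{N(z,z')}<\beta.
\end{equation}
We use this for at most four pairs of corners. The algorithm tests the corresponding walks, so we may assume that~\eqref{eq:small} holds for these pairs.

Since $\norm{N(x,y)}\ge\beta$, we conclude first that $\ph(y)<t-2\delta$. On the other hand, $\ph(x)\ge M$. Apply Lemma~\ref{lem:exit} to both arcs of the boundary of $f$ from $y$ to $x$. We obtain corners $x',x''$ with $|\ph-t|<2\delta$, both within distance $M+\delta\log n$ of $p$. The four corners $x',x,x'',y$ are distinct and occur in this cyclic order.

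\smallskip\noindent\emph{Both $x'$ and $x''$ are tame.}
Let $v\in S_M(x')$. By~\eqref{eq:gromov},
\[
\ph(v)\ge\min\{M,\ph(x')\}-\delta\qquad\text{and}\qquad\ph(x')\ge\min\{M,\ph(v)\}-\delta.
\]
As $\ph(x')<M-\delta$, these imply $|\ph(v)-\ph(x')|\le\delta$. Hence $S_M(x')$ lies in the chosen slab. The same argument applies to $x''$.

\smallskip\noindent\emph{One of them preserves the balance.}
The tree $T$ and the spokes at the four corners form a plane graph with four faces, by Euler's formula. Any two of the four angles at $v_f$ are separated by a noose, so each face contains exactly one angle. Let $a_1,a_2,a_3,a_4$ be the fractions of $V(G)$ assigned to the faces between $x'$ and $x$, between $x$ and $x''$, between $x''$ and $y$, and between $y$ and $x'$, respectively. Each side of a noose on two of these corners is the union of the faces between them. In particular, $a:=a_2+a_3\in[\beta,1-\beta]$.

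We have $1-a_1\ge a\ge\beta$ and $1-a_2\ge1-a\ge\beta$. So~\eqref{eq:small} for the pairs $x',x$ and $x,x''$ gives $a_1,a_2<\beta$. Then $1-a_1-a_2>1-2\beta>\beta$, and~\eqref{eq:small} for the pair $x',x''$ gives
\[
a_1+a_2<\beta.
\]
The nooses $N(x'',y)$ and $N(x',y)$ have classes of relative sizes $a-a_2\le1-\beta$ and $a+a_1\ge\beta$. If both had norm less than $\beta$, then $a-a_2<\beta$ and $a+a_1>1-\beta$. This would give $a_1+a_2>1-2\beta>\beta$, a contradiction. Hence $x'$ or $x''$ can serve as $x^*$.

Apart from Lemma~\ref{lem:wall}, the algorithm performs a constant number of breadth-first searches, scans and norm computations.
\end{proof}

\subsection{Straightening the Noose}

\begin{lemma}\label{lem:straight}
Let $x,y$ be tame, let $Q$ be a shortest $x$--$y$ path, and put $\Delta=T[p,x]+Q+T[p,y]$. In $\Oh(n)$ time one can find a closed walk $W$ in $G$ of length at most $5M$ with $\norm\Delta\le\norm W+2\eta$.
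\end{lemma}
\begin{proof}
Put $h=M+2\delta$. Suppose first that $(x,y)_p\ge h$. Then $x,y\in S_h(x)$, and $Q$ lies in $S_M(x)$ by Lemma~\ref{lem:shadow}(ii). For the walk $W$ of Lemma~\ref{lem:trim}, the even set $\Delta+W$ lies in $S_M(x)$. Thus $\norm{\Delta+W}\le\eta$.

Now suppose that $(x,y)_p<h$. Put $s_x=\max\{0,d(p,x)-h\}$, and define $s_y$ in the same way. Then $s_x\le(p,y)_x$ and $s_y\le(p,x)_y$. These two products add up to the length of $Q$.

Let $x_1$ and $x_2$ be the vertices at distance $s_x$ from $x$ on $T[x,p]$ and on $Q$, respectively. Let $R_x$ be a shortest path between them. It has length at most $4\delta$ by Lemma~\ref{lem:standard}(ii). Let $W_x$ be the closed walk formed by $T[x,x_1]$, $R_x$ and the part of $Q$ from $x_2$ to $x$.

If $s_x=0$, then $W_x$ is trivial. Otherwise every vertex within distance $s_x$ of $x$ lies in $S_h(x)$, and so $W_x$ lies in $S_M(x)$ by Lemma~\ref{lem:shadow}(ii). In both cases $\norm{W_x}\le\eta$. Define $y_1,y_2,R_y,W_y$ symmetrically.

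The part of $Q$ from $x_2$ to $y_2$ has length $d(x,y)-s_x-s_y\le2h$. Together with $T[p,x_1]$, $R_x$, $R_y$ and $T[y_1,p]$, it forms a closed walk $W$ of length at most $4h+8\delta\le5M$. Finally, $\Delta=W+W_x+W_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Choose $p$ by Lemma~\ref{lem:center}, and a noose of norm at least $\beta$ by Lemma~\ref{lem:LT}. Apply Lemma~\ref{lem:move} to one corner and then to the other. Unless we have reached an outcome, we now have tame corners $x,y$ of one face with $\norm{N(x,y)}\ge\beta$.

Take $Q$, $\Delta$ and $W$ from Lemma~\ref{lem:straight}. If $\norm W\ge\eta$, we have Outcome~2. Otherwise $\norm\Delta<3\eta$. The sum $N(x,y)+\Delta$ consists of $Q$ and two spokes. Hence
\[
\bal(Q)\ge\norm{N(x,y)+\Delta}\ge\beta-3\eta=1/3-4\eta.
\]
The length of $Q$ is at most $d(p,x)+d(p,y)\le2M+2\delta\log n$, so we have Outcome~1.
\end{proof}

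\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:const}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\max\{12,\lceil4/\eps\rceil\}$. If $G$ is a tree, a centroid is a geodesic path of balance at least $1/2$. If $G$ has a cycle and $n<3k$, then any geodesic cycle has balance at least $1/k$. Otherwise apply Proposition~\ref{prop:dichotomy}. Outcome~1 is the required path. In Outcome~2, Lemma~\ref{lem:shorten} gives a geodesic cycle of balance at least $\eta\,4^{-5M}=2^{-\Oh(\delta)}$. The length of the cycle is bounded by Lemma~\ref{lem:standard}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
If $n<45$, take $G$ itself. Otherwise Proposition~\ref{prop:dichotomy} with $k=15$ gives~(i). For~(ii), it remains to extend the connected subgraph $K$ traced by the walk of Outcome~2 to a small geodesic subgraph. Adding vertices cannot decrease the balance.

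Initially $K$ has at most $\ell=5M$ edges, so its faces have total length at most $2\ell$. While $K$ is not geodesic, choose $u,v\in V(K)$ with $d(u,v)<d_K(u,v)$ and $d(u,v)$ minimum, and add a shortest $u$--$v$ path. This path runs through one face of $K$, and it is shorter than both boundary arcs of that face between its ends. It therefore divides the face into two strictly shorter faces. So each initial face is refined along a binary tree of depth at most $2\ell$. In total we add $2^{\Oh(\ell)}$ paths, each of length less than $2\ell$.
\end{proof}

\begin{remark}\label{rem:unknown}
As in~\cite{KMLWW}, we assumed that $\delta$ is given. If it is not, run Proposition~\ref{prop:dichotomy} with the values $1,2,4,\dots$, abort any run that exceeds its time bound, and verify each output in $\Oh(n)$ time. Some value below $2\delta$ succeeds, and Lemma~\ref{lem:shorten} does not use $\delta$. This gives the same asymptotic guarantees in $\Oh(n\log(\delta+1))$ time.
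\end{remark}

\section{Lower Bounds}\label{sec:lower}

Attaching a leaf preserves planarity. It also preserves $\delta$-hyperbolicity, since replacing a leaf by its neighbour in a quadruple of distinct vertices lowers all three sums by~$1$. We use leaves to put weights on vertices.

\subsection{The Balance of Geodesic Cycles}

Let $R=\delta-1\ge1$. We wrap a patch of B\"or\"oczky's binary tiling~\cite{Bor} around a triangle and add an apex. The graph $B_R$ has vertices $(i,j)$ for $0\le i\le R$ and $j\in\mathbb Z/(3\cdot2^i)\mathbb Z$, and one more vertex $s$. Its edges are
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item $(i,j)(i,j+1)$, so that \emph{level} $i$ is a cycle;
\item $(i,j)(i+1,2j)$ for $i<R$;
\item $(R,j)s$ for all $j$.
\end{itemize}
Drawing the levels as concentric circles shows that $B_R$ is planar. It has $N=3\cdot2^\delta-2$ vertices. Each vertex $v\ne s$ has exactly one neighbour closer to $s$. Hence there is a unique shortest path from $v$ to $s$, which we call the \emph{ray} of $v$.

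Rays have length at most $\delta$, so the diameter is at most $2\delta$. In any metric space, the largest of the three sums of a quadruple is at most the total of the other two. It therefore exceeds the second largest by at most half its own value, which is at most the diameter. So $B_R$ is $\delta$-hyperbolic.

\begin{lemma}\label{lem:apex}
If $X$ is a geodesic subgraph of $B_R$, then all but at most $\delta|V(X)|$ vertices of $B_R$ lie in a single component of $B_R-X$.
\end{lemma}
\begin{proof}
Suppose that $s\notin X$. Every vertex whose ray avoids $X$ is in the component of $s$. Each vertex of $X$ lies on the rays of at most $R+1=\delta$ vertices, at most one per level. The claim follows.

Now suppose that $s\in X$. As $X$ is geodesic, it contains the ray of each of its vertices. For $1\le i<R$, the vertices $(i,j-1)$ and $(i,j+1)$ are nonadjacent and have $(i,j)$ as their only common neighbour. So if $X$ contains both, it also contains $(i,j)$.

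Call a vertex outside $X$ \emph{exceptional} if it lies on level $R$ and both its neighbours on that level are in $X$. There are at most $|V(X)|$ exceptional vertices. Let $v\notin X$ be a non-exceptional vertex on a level $i\ge1$. Then $v$ has a neighbour on level $i$ outside $X$. Either $v$ or this neighbour has the form $(i,2j)$. The ray of $(i-1,j)$ passes through it, so $(i-1,j)\notin X$.

Repeating this step connects $v$ to level~$0$ in $B_R-X$. Level~$0$ is a triangle, so all non-exceptional vertices outside $X$ lie in one component. At most $2|V(X)|\le\delta|V(X)|$ vertices are missing from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Attach $n-N$ leaves to the vertices of $B_R$ as evenly as possible. Each vertex together with its leaves forms a group of at most $\lceil n/N\rceil\le2n/N\le2^{-\delta}n$ vertices. Let $X$ be a geodesic subgraph. If $X$ is a single leaf, the bound is trivial. Otherwise $X\cap B_R$ is geodesic in $B_R$ and contains the neighbour of every leaf in $X$. By Lemma~\ref{lem:apex}, all but $\delta|V(X)|$ groups lie in one component after deleting $X$. Thus $\bal(X)\le\delta\,2^{-\delta}|V(X)|$.

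A geodesic path has at most $2\delta+3$ vertices, and a geodesic cycle has at most $4\delta+1$. Both numbers are at most $5\delta$.
\end{proof}

\subsection{The Length and Balance of Geodesic Paths}

\paragraph{Construction.}
A \emph{sector} is a complete binary tree of depth $R$ with additional \emph{horizontal} edges. Its vertices are $(i,j)$ for $0\le i\le R$ and $0\le j<2^i$. The children of $(i,j)$ are $(i+1,2j)$ and $(i+1,2j+1)$, and the horizontal edges are $(i,j)(i,j+1)$.

Take three sectors $\Sigma_0,\Sigma_1,\Sigma_2$, indexed modulo~$3$. For all $a$ and $i$, join the last vertex on level $i$ of $\Sigma_a$ to the first vertex on level $i$ of $\Sigma_{a+1}$ by a path of length~$2$. We call this path a \emph{rung} and its inner vertex a \emph{midpoint}. The sector vertices and midpoints on level $i$ form the $i$th \emph{level cycle}. Finally, add a vertex $o$ and join it to each of the three roots by a path of length~$2$. The four new vertices have level~$0$.

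The resulting graph $H_R$ is planar, has maximum degree~$5$, and has $\Theta(2^R)$ vertices.

\begin{lemma}\label{lem:Hhyp}
There is an absolute constant $\delta_0\in\mathbb N$ such that every $H_R$ is $\delta_0$-hyperbolic.
\end{lemma}
\begin{proof}
Give the vertex $(i,j)$ of $\Sigma_a$ the angle $(a+j2^{-i})/3\in\mathbb R/\mathbb Z$. A midpoint gets the angle of one of its neighbours, and the four remaining vertices get angle~$0$. An edge with both ends on levels at least $i$ changes the angle by at most $2^{-i}$.

For vertices $u,v$ on levels $i,i'$ at angular distance $\theta$, put $\rho(u,v)=\min\{i,i',\lfloor\log(1/\theta)\rfloor\}$, where the last term is infinite if $\theta=0$. Write $\rho=\rho(u,v)$. We claim that
\begin{equation}\label{eq:dist}
d(u,v)=i+i'-2\rho\pm\Oh(1).
\end{equation}
For the upper bound, step from each of $u$ and $v$ into a sector and climb to level $\rho$. The two vertices reached have angular distance $\Oh(2^{-\rho})$, so they are at distance $\Oh(1)$ on their level cycle.

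For the lower bound, consider a $u$--$v$ path whose least level is $m$. Its length is $i+i'-2m+e$ for some $e\ge0$, so we may assume that $m>\rho$. Then $\theta>2^{-\rho-1}$. Choose one edge between each pair of consecutive levels on the way from $u$ to level $m$, and likewise on the way from there to $v$. These $i+i'-2m$ edges change the angle by at most $4\cdot2^{-m}$ in total. Each of the other $e$ edges changes it by at most $2^{-m}$. Hence $e+4>2^{m-\rho-1}\ge2(m-\rho)-2$, which proves~\eqref{eq:dist}.

It follows that $(u,v)_o=\rho(u,v)\pm\Oh(1)$. The triangle inequality for angles gives $\rho(u,w)\ge\min\{\rho(u,v),\rho(v,w)\}-1$. Thus~\eqref{eq:gromov} holds at the base point $o$ with an absolute constant. If~\eqref{eq:gromov} holds at one base point, it holds at all base points with twice the constant~\cite[Section~1.1]{Gromov}.
\end{proof}

\begin{lemma}\label{lem:robust}
Let $S\subseteq V(H_R)$ have size $\sigma$, where $1\le\sigma\le R/2$. One component of $H_R-S$ contains every level cycle of index at least $\sigma$ that avoids $S$. This component misses only $\Oh(\sigma2^\sigma+\sigma R)$ vertices of $H_R$.
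\end{lemma}
\begin{proof}
Level $i\ge\sigma$ is joined to every later level by $3\cdot2^i>\sigma$ disjoint paths, obtained by repeatedly passing to left children. This proves the first statement.

One of the level cycles $R-\sigma,\dots,R$ avoids $S$. Join each sector vertex to this cycle, through its ancestors if it lies on a later level and through left children if it lies on an earlier one. A vertex of $S$ lies on at most $2^{\sigma+1}+R+1$ of these paths. There are only $\Oh(R)$ vertices outside the sectors.
\end{proof}

Set $\delta_1=\delta_0+2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $q=\lfloor\delta/\delta_1\rfloor=\Theta(\delta)$. Obtain $G$ from $H_R$ by replacing each edge by a path of length $q$. Then $n=\Theta(q2^R)$, and we take $R$ large enough that $\log n\le2R$. Distances between original vertices are multiplied by $q$, and every vertex is within $q/2$ of an original one. So $G$ is $(\delta_0+2)q$-hyperbolic, and hence $\delta$-hyperbolic.

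Let $X$ be a connected subgraph that contains $b$ original vertices. Then $b\le1+|V(X)|/q$. Let $S$ be the set of ends of those edges of $H_R$ whose paths meet $X$. We have $1\le|S|\le6b+2$. If $|V(X)|\le c\,\delta\log n$ for a sufficiently small absolute constant $c$, and $R$ is large, then $|S|\le R/2$.

The component given by Lemma~\ref{lem:robust} lifts to a connected subgraph of $G-X$ that misses $\Oh(qR2^{R/2})$ vertices. Thus $\bal(X)=\Oh(R2^{-R/2})=o(1)$. Geodesic cycles have at most $4\delta+7$ vertices, so for large $n$ they are among these subgraphs.
\end{proof}

\begin{lemma}\label{lem:sectors}
A geodesic path $P$ of $H_R$ meets at most two sectors. If it contains $o$, it meets at most one.
\end{lemma}
\begin{proof}
Suppose that $o\in P$. Both ends of a rung on level $i$ are at distance $i+2$ from $o$, so no shortest path from $o$ traverses a whole rung. Each of the two parts of $P$ starting at $o$ therefore meets at most one sector, which it enters at the root. If both parts met a sector, $P$ would contain a subpath of length~$4$ between two roots. This is impossible, since the roots are at distance~$2$.

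Now suppose that $o\notin P$ and that $P$ meets all three sectors. Then it visits three different sectors consecutively. After reversing $P$ if necessary, some subpath leaves $\Sigma_a$ by a rung on level $i$, crosses $\Sigma_{a+1}$, and enters $\Sigma_{a+2}$ by a rung on level $i'$.

Let $m$ be the least level that this subpath reaches in $\Sigma_{a+1}$. It uses at least $i+i'-2m$ tree edges there. Along it, the ancestor on level $m$ moves from position $0$ to position $2^m-1$. This ancestor moves only at horizontal edges, and by at most one position each time. Including the two rungs, the length is at least
\[
i+i'-2m+(2^m-1)+4\ge i+i'+3.
\]
But the route through the roots of $\Sigma_a$ and $\Sigma_{a+2}$ has length $i+i'+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $R$ be large and $L=|V(H_R)|$. Attach $L$ leaves to each of the $3(R+1)$ midpoints, and $9L$ leaves to $o$. The resulting graph is $\delta_0$-hyperbolic and has $n=(3R+13)L$ vertices. In particular, $\log n=\Theta(R)$.

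Deleting $\Oh(1)$ vertices leaves all but $\Oh(1)$ midpoints in one component, together with all but $\Oh(1)$ of their leaves, by Lemma~\ref{lem:robust}. So a set of $\Oh(1)$ vertices has balance $\Oh(1/R)$. By Lemma~\ref{lem:standard}(iii), this covers all geodesic cycles. It also covers paths with at most one vertex in $H_R$.

Let $P$ be any other geodesic path. Then $P_0=P\cap H_R$ is a geodesic path of $H_R$ with at least two vertices, and it contains the neighbour of every leaf on $P$. A midpoint adjacent to a sector that avoids $P_0$ can lie on $P_0$ only as one of its two ends.

If $o\notin P_0$, then by Lemma~\ref{lem:sectors} some sector avoids $P_0$. Its component contains at least $2(R+1)-2$ midpoints. It also contains $o$: the vertex between $o$ and the root of this sector has no neighbour on $P_0$, so it is not on $P_0$. The component therefore has at least $(2R+9)L>2n/3$ vertices.

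If $o\in P_0$, then two sectors avoid $P_0$, and so do the rungs between them. Every midpoint is adjacent to one of these two sectors. Their common component has at least $(3R+1)L>2n/3$ vertices.

In both cases $\bal(P)<1/3$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We have determined the best possible balance of the path, the order of its length, and the balance of the cycle up to the constant in the exponent. That constant remains open. In our proof it grows linearly in $1/\eps$, and we did not try to optimize it.

Corollary~\ref{cor:const}(ii) gives a geodesic subgraph of constant balance whose size is a sum of two unavoidable terms. We do not know whether the bound $\Oh(\delta\log n)+2^{\Oh(\delta)}$ also holds for balance $1/2$.

When $\delta$ is not given, Remark~\ref{rem:unknown} loses a factor of $\Oh(\log(\delta+1))$ in the running time. Can this be avoided?

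Finally, logarithmic separators exist in all hyperbolic graphs that exclude a fixed apex minor~\cite{MM}. It would be interesting to know whether, for fixed $\delta$, these graphs also have geodesic separators of constant balance and logarithmic size.

\end{document}
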